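\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Two-Antenna Nulling Revisited: Finding the Antenna Separation by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-paragraph proof is given of the theorem of Leshem and Erez that two suitably separated antennas can suppress any number of line-of-sight interferers at a negligible loss to the desired signal. The original proof rests on Weyl's equidistribution theorem. The present one is self-contained and uses only linear algebra over the rationals and a partition of the unit cube into boxes. We also show that the independence hypothesis of the original statement must include the number $1$, and we determine exactly which sets of directions admit the conclusion. The argument covers specular multipath channels as well.
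\end{abstract}

\section{Introduction}

The number of interferers that a receiver can cancel is usually tied to its number of receive chains. Leshem and Erez \cite{LE} showed that on a line-of-sight (LOS) channel this tie is broken once the receiver may choose where its antennas are. For almost all directions of arrival, there is a separation of a whole number of wavelengths at which the desired signal reaches two antennas nearly in phase, while every interferer reaches them nearly in antiphase. Adding the two outputs then removes the interference.

The proof in \cite{LE} quotes Weyl's theorem \cite{Weyl}, which carries all of the difficulty. Here we prove the nulling theorem from first principles, in two steps. We record each separation at which \emph{all} signals are nearly in phase, together with its rounded path differences, as an integer vector, and we show that these vectors span the whole space. We then expand the required phase pattern in a basis of such vectors and round the coefficients.

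As an illustration, let the desired user be at $45^\circ$ and an interferer at $72^\circ$. At separations of $55$, $58$ and $65$ wavelengths, the two path differences are within $0.11$ of $(39,17)$, $(41,18)$ and $(46,20)$ wavelengths, respectively. We would like to shift the interferer alone by half a wavelength, so we write
\begin{align*}
(0,0,\tfrac12)={}&\tfrac32(55,39,17)+\tfrac52(58,41,18)\\
&-\tfrac72(65,46,20).
\end{align*}
Rounding the coefficients up to $2,3,-3$ gives $(89,63,28)$. At a separation of $89$ wavelengths, the normalized gain is about $0.96$ for the desired user and below $10^{-4}$ for the interferer.

The statement needs one correction. Theorem~1 of \cite{LE}, restated in \cite{EL}, assumes that the direction cosines are linearly independent over $\QQ$. Weyl's theorem requires that they be independent \emph{together with the number $1$}, and without this the statement is false. Both hypotheses hold with probability one, so the almost-sure conclusions drawn from the theorem are unaffected. We first prove the corrected statement. A short addition then gives the conclusion for every set of directions for which it is true.

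\subsection{Further related work}

The nulling theorem is a case of Kronecker's approximation theorem \cite{Kronecker}, so the proofs to compare with are the short proofs of that theorem. Three are presented in \cite[\S\S23.7--23.9]{HW}. Bohr's proof \cite{Bohr} takes mean values of high powers of an exponential sum, counts the terms of a multinomial expansion, and lets the exponent grow. The related proof of Bohr and Jessen \cite{BJ} averages against a product of Fej\'er kernels. Estermann's proof \cite{Estermann} is an induction on the dimension. Each stage applies Dirichlet's approximation theorem, passes to ratios of the approximation errors, shows that these ratios are again independent, and converts a real solution into an integer one. The proof below needs no mean values, kernels, induction or change of variables. For other short treatments, see \cite{Kueh} and, in one dimension, \cite{BS}.

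The closest earlier work is the third proof, due to Lettenmeyer \cite{Lettenmeyer}. The plan of finding independent small displacements and using the lattice they generate is his. In the account in \cite{HW}, which treats two dimensions, one first produces small displacements from a point of accumulation. One then excludes the case that they are all parallel by expanding a determinant, deducing that its cofactors vanish, and passing to a limit. Our simplification lies in this part. We work with integer vectors having one extra coordinate, and observe that a linear form which annihilates them takes finitely many values along an explicit sequence. This one observation gives both existence and independence, in all dimensions at once.

The ingredients are classical. The boxes are Dirichlet's, and rounding in a basis is a standard device in lattice problems \cite{Babai}. That good approximations to a rationally independent vector cannot stay in a rational hyperplane is familiar in simultaneous approximation; see \cite{Chevallier} for a survey of that subject. Our contribution is the short arrangement of these ideas, which we have not seen in print.

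Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} contains the theorem and its complete proof. Section~\ref{sec:ext} treats multipath and rationally dependent directions. Section~\ref{sec:disc} discusses the scope of the method.

\section{Line-of-sight channel model}
\label{sec:model}

We use the model of \cite{LE}. Each receiver chooses its own separation, so we fix receiver $i$ and write $\theta_k$ for the direction from which it hears transmitter $k$, $k=1,\ldots,K$. The assumptions are:
\begin{enumerate}[label=A\arabic*]
\item The geometry is planar and the sources are in the far field.
\item Two antennas, $d$ wavelengths apart, are selected from a linear array with $d\in\NN=\{1,2,\ldots\}$. Their response is $\mathbf h(\theta;d)=\frac1{\sqrt2}[1,e^{j2\pi d\cos\theta}]^T$.
\item The outputs are combined using $\mathbf w=\frac1{\sqrt2}[1,1]^T$.
\end{enumerate}
With $c_k=\cos\theta_k$, the gain towards transmitter $k$ is
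\begin{equation}
\label{eq:gain}
g(\theta_k;d)=|\mathbf w^T\mathbf h(\theta_k;d)|^2=\cos^2(\pi d c_k).
\end{equation}

\section{Nulling Interference via Rounding}
\label{sec:main}

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $1,c_1,\ldots,c_K$ be linearly independent over $\QQ$, and let $\delta>0$. Then some $d\in\NN$ satisfies
\begin{equation}
\label{eq:goal}
g(\theta_i;d)>1-\delta,\qquad g(\theta_k;d)<\delta\quad(k\ne i).
\end{equation}
\end{theorem}

The hypothesis holds almost surely whenever the angles have a joint density, since each of the countably many possible relations has probability zero.

\begin{proof}
Put $\varepsilon=\sqrt\delta/(\pi(K+1))$. For $\vv=(v_0,\ldots,v_K)$, define the linear map $\ve=(e_1,\ldots,e_K)$ by $e_k(\vv)=v_0c_k-v_k$. Call $\vv\in\ZZ^{K+1}$ \emph{resonant} if $v_0>0$ and $|e_k(\vv)|<\varepsilon$ for all $k$.

\emph{Step 1: The resonant vectors span $\QQ^{K+1}$.} Let $\va\in\QQ^{K+1}$ be orthogonal to all of them, and let $\vp_n=(n,\lfloor nc_1\rfloor,\ldots,\lfloor nc_K\rfloor)$ for $n\in\NN$, so that $\ve(\vp_n)\in[0,1)^K$. Cut this cube into finitely many boxes with sides shorter than $\varepsilon$. If $\ve(\vp_n)$ and $\ve(\vp_m)$ share a box and $n>m$, then $\vp_n-\vp_m$ is resonant, so $\va\cdot\vp_n=\va\cdot\vp_m$. Hence
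\[
\va\cdot\vp_n=n\Big(a_0+\sum_{k=1}^K a_kc_k\Big)-\sum_{k=1}^K a_ke_k(\vp_n)
\]
takes finitely many values. The last sum is bounded, so
\begin{equation}
\label{eq:relation}
a_0+a_1c_1+\cdots+a_Kc_K=0.
\end{equation}
By independence, $\va=\mathbf 0$.

\emph{Step 2: Rounding.} Let $\vu=(0,u_1,\ldots,u_K)$ with $u_i=0$ and $u_k=\frac12$ for $k\ne i$. Expand $\vu$ in a basis $\vb_0,\ldots,\vb_K$ of resonant vectors, and replace each coefficient $\alpha$ by $\lfloor\alpha\rfloor+1$. This gives an integer vector
\begin{equation}
\label{eq:round}
\vv=\vu+\sum_\ell\beta_\ell\vb_\ell,\qquad 0<\beta_\ell\le1.
\end{equation}
Its first entry $d=v_0$ is positive, and for $k=1,\ldots,K$,
\[
|dc_k+u_k-v_k|=|e_k(\vv-\vu)|<(K+1)\varepsilon=\sqrt\delta/\pi.
\]
Since $v_k$ is an integer and $|\sin x|\le|x|$, we obtain
\begin{equation}
\label{eq:sine}
\sin^2\big(\pi(dc_k+u_k)\big)<\delta.
\end{equation}
The left side is $1-g(\theta_i;d)$ for $k=i$, and $g(\theta_k;d)$ for $k\ne i$.
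\end{proof}

\section{Multipath Channels and dependent directions}
\label{sec:ext}

With specular multipath, several directions are desired. Let $\theta_1,\ldots,\theta_K$ now list all arriving paths, and let $\mathcal I$ index the interfering ones. The goal becomes
\begin{equation}
\label{eq:goal2}
\begin{aligned}
g(\theta_k;d)&>1-\delta, &\quad& k\notin\mathcal I,\\
g(\theta_k;d)&<\delta, && k\in\mathcal I.
\end{aligned}
\end{equation}
This is \eqref{eq:sine} with $u_k=\frac12$ for $k\in\mathcal I$ and $u_k=0$ otherwise. Thus, when $1,c_1,\ldots,c_K$ are independent, the proof above applies unchanged.

Independence of the cosines alone does not suffice, even for a single interferer.

\emph{Example: Two inseparable users.} The numbers $c_1=1/\sqrt2$ and $c_2=1-1/\sqrt2$ are irrational and linearly independent over $\QQ$. For every integer $d$, however,
\[
g(\theta_2;d)=\cos^2(\pi d-\pi dc_1)=g(\theta_1;d).
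\]
So \eqref{eq:goal} has no solution when $\delta\le\frac12$.

The obstruction here is the parity of a relation, and the next theorem shows that there is no other. It is the case of Kronecker's general criterion \cite{Kronecker} for half-integer targets, and it follows from the same two steps.

\begin{theorem}
\label{thm:exact}
Let the directions and the set $\mathcal I$ be arbitrary. Then \eqref{eq:goal2} has a solution $d\in\NN$ for every $\delta>0$ if and only if $\sum_{k\in\mathcal I}a_k$ is even for every $\va\in\ZZ^{K+1}$ satisfying \eqref{eq:relation}.
\end{theorem}

\begin{proof}
Take $\vu$ as at the start of this section, with $u_0=0$. The parity condition says that $\va\cdot\vu\in\ZZ$ for every integer solution $\va$ of \eqref{eq:relation}.

Suppose that \eqref{eq:goal2}, or equivalently \eqref{eq:sine}, is solvable for every $\delta$. Then the numbers $dc_k+u_k$ can simultaneously be brought arbitrarily close to integers. For an integer solution $\va$ of \eqref{eq:relation}, the same is then true of
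\[
\sum_{k=1}^K a_k(dc_k+u_k)=\va\cdot\vu-da_0.
\]
Hence $\va\cdot\vu\in\ZZ$.

Conversely, assume the parity condition, fix $\delta$, and let $W\subseteq\QQ^{K+1}$ be the span of the resonant vectors. It is nonzero because two of the points $\ve(\vp_n)$ share a box. Step~1 used independence only in its last sentence, so every rational vector orthogonal to $W$ satisfies \eqref{eq:relation}.

We next find $\vz\in\ZZ^{K+1}$ with $\vu-\vz\in W$, by the usual argument for solving linear equations in integers. The image of $\ZZ^{K+1}$ in $\QQ^{K+1}/W$ is a finitely generated torsion-free abelian group. It therefore has a $\ZZ$-basis, which is also a $\QQ$-basis of the quotient. Each coordinate in this basis is a linear form $\vv\mapsto\va\cdot\vv$ that vanishes on $W$ and is an integer on $\ZZ^{K+1}$. Thus $\va$ is an integer solution of \eqref{eq:relation}, and $\va\cdot\vu\in\ZZ$. The image of $\vu$ consequently has integer coordinates, so it is the image of some $\vz\in\ZZ^{K+1}$.

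Expand $\vu-\vz$ in a basis of $W$ made of resonant vectors, round as in Step~2, and add $\vz$. This gives an integer vector of the form \eqref{eq:round}, with at least one and at most $K+1$ terms in the sum. The rest of Step~2 yields \eqref{eq:sine}.
\end{proof}

We can now settle the statement under the hypothesis printed in \cite{LE}.

\begin{corollary}
Let $c_1,\ldots,c_K$ be linearly independent over $\QQ$.
\begin{enumerate}[label=(\roman*)]
\item If there are integers $a_1,\ldots,a_K$ with $\sum_k a_kc_k\in\ZZ$ and $\sum_{k\ne i}a_k$ odd, then \eqref{eq:goal} has no solution $d\in\NN$ for small $\delta$. Otherwise it has one for every $\delta>0$.
\item In either case, for all but countably many element spacings $s>0$, \eqref{eq:goal} has a solution $d\in s\NN$ for every $\delta>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:exact} with $\mathcal I=\{k:k\ne i\}$. For (ii), take $1/s$ outside the rational span of $c_1,\ldots,c_K$, which is countable. Then $1,sc_1,\ldots,sc_K$ are independent over $\QQ$. The proof of Theorem~\ref{thm:main} never uses $|c_k|\le1$, so it applies to the numbers $sc_k$.
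\end{proof}

\section{Discussion}
\label{sec:disc}

We derived two-antenna nulling from one fact: the separations at which all signals nearly add in phase supply a basis, in which any phase pattern can be rounded. The basis does not depend on the pattern. Under the hypothesis of Theorem~\ref{thm:main}, \eqref{eq:round} therefore shows that the sum of the first entries of $\vb_0,\ldots,\vb_K$ bounds the separation needed for all $2^K$ choices of $\mathcal I$. Since a basis of $\QQ^{K+1}$ is also a basis of $\mathbb R^{K+1}$, the $u_k$ may even be arbitrary real numbers. The two steps thus prove Kronecker's density theorem itself.

The argument does not give the limiting fraction of good separations, which Weyl's theorem provides and the nulling theorem does not require. Like the proof in \cite{LE}, it gives no a priori bound on the array size. Such bounds need a quantitative independence assumption; see \cite{Maksimova}.

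\end{document}
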